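# Gaining or Losing Perspective in Branch-and-Bound: Volume Determines the Size of the Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxations in mixed-integer nonlinear optimization are often compared by volume, in the expectation that a smaller relaxation needs less branching. We prove a quantitative form of this for on/off activities. Consider $n$ activities with strongly convex costs, random prices and fixed charges, and a fixed number of linear coupling constraints. For every choice of convex formulations, the smallest branch-and-bound tree has size $\exp(\Theta(W))$, up to polynomial factors. Here $W$ is an explicit geometric quantity that agrees, up to at most a logarithmic factor, with the total volume in excess of the perspective relaxations. The perspective relaxation gives trees whose size is bounded in probability, while the naïve relaxation gives exponential trees under arbitrary branching on the indicators. For piecewise-linear under-estimators we find the exact asymptotics of the logarithm of the smallest variable-branching tree. It is proportional to a weighted excess volume, and the tree is polynomial exactly when there are $\Omega(\sqrt n)$ linearization points.

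## 1 Introduction

### 1.1 Definitions and background

Fix integers $d,m\ge1$ and a real $\kappa\ge1$. The letters $c,C$ denote positive constants that depend only on $d,m,\kappa$ and may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$, and $|\cdot|$ for the Euclidean norm or Lebesgue measure.

An *activity* is either off ($z=0$, $x=0$) or on ($z=1$). When on, it runs at a level $x$ in a convex body $X\subset\mathbb R^d$, at cost $f(x)$. We assume that $X$ contains a ball of radius $1/\kappa$, that $f$ is $C^2$, and that on $X$,
$$|x|\le\kappa,\qquad 0\le f\le\kappa,\qquad \kappa^{-1}I\preceq\nabla^2f\preceq\kappa I .$$

A *formulation* is a constraint $y\ge F(x,z)$, where $F\ge0$ is continuous and convex on $\{(x,z):0\le z\le1,\ x\in zX\}$, with $F(0,0)=0$ and $F(x,1)=f(x)$. The tightest one is the *perspective relaxation* $F=zf(x/z)$. If $d=1$, $X=[\ell,u]$ with $\ell\geq0$, and $f$ extends to a nonnegative convex function on $[0,u]$ with $f(0)=0$, there is also the *naïve relaxation* $F=f(x)$.

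The *gap* of a formulation is
$$\gamma(w,z):=zf(w)-F(zw,z)\in[0,\kappa z]\qquad(w\in X,\ 0\le z\le1).$$
Its *excess volume* is $\int_0^1\!\int_X\gamma(w,z)z^d\,dw\,dz$, the volume that it adds to the perspective relaxation.

We take $n$ activities $(X_i,f_i)$ with formulations $F_i$, and consider
$$\mathrm{OPT}:=\min\Big\{\sum_{i=1}^n\big(F_i(x_i,z_i)-a_i^\top x_i+b_iz_i\big):\ \sum_{i=1}^nA_ix_i=\beta,\ x_i\in z_iX_i,\ z\in\{0,1\}^n\Big\}.$$
The activities, the formulations and the matrices $A_i\in\mathbb R^{m\times d}$ are arbitrary, subject to $\|A_i\|\le\kappa$ and $\sum_iA_iA_i^\top\succeq(n/\kappa)I$. The prices and fixed charges are random. Write $a_i=\nabla f_i(w_i)$, so that $w_i$ is the preferred level of activity $i$, and put $f^*(a):=\max_{w\in X}(a^\top w-f(w))$. We assume the following.

- The pairs $(w_i,b_i)$ are independent, and $w_i$ has a density on $X_i$ between $1/\kappa$ and $\kappa$.
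- Given $w_i$, the charge $b_i$ has a density that is at most $\kappa$. It is at least $1/\kappa$ within distance $1/\kappa$ of the break-even value $f_i^*(a_i)$.
- The vector $\beta$ is deterministic and lies within $\kappa\sqrt n$ of $\mathbb E\sum_iA_iw_i\mathbf 1\{b_i<f_i^*(a_i)\}$.

Multiples of the equations can be added to the objective freely, so the last condition says that $a_i$ is the price net of shadow prices. The first condition is the near-uniform distribution that is implicit in any comparison by volume. "With high probability" (whp) means with probability at least $1-C/n$, and we may assume that $n$ is large.

For $z\in[0,1]^n$, let $v(z)$ be the optimal value of the continuous relaxation with $z$ fixed. A *tree* starts from $[0,1]^n$ and repeatedly applies splits $\pi^\top z\le\pi_0$ or $\pi^\top z\ge\pi_0+1$, with $\pi,\pi_0$ integral, until $v\ge\mathrm{OPT}$ on every leaf. Let $T$ be the least possible number of leaves. Let $T_{\rm var}\geq T$ be the least number when every split fixes a single variable.

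### 1.2 Relation to previous literature

Perspective formulations for indicator variables were developed in [9, 10]. Lee and Morris [11] proposed volume as a way to compare relaxations. Lee, Skipper and Speakman [12] applied it to the perspective and naïve relaxations, and Xu and Lee [16, 17] treated multivariate functions. Our starting point is the work of Lee, Skipper, Speakman and Xu [13], who chose linearization points to minimize the volume of a piecewise-linear perspective relaxation. The evidence that volume matters for solvers is experimental [12, 15]. To our knowledge, no earlier theorem gives matching bounds on tree size in terms of volume.

Dey, Dubey and Molinaro [4] proved that branch-and-bound has polynomial size on random binary linear programs with a fixed number of constraints; see also [2, 7]. We use their method of sorting variables into dyadic classes by reduced cost and taking a union bound over multipliers. Exponential lower bounds for general splits are known for specially constructed instances [5, 6]. Our lower bound is an entropy version of the midpoint argument found in [6, 14]. Small duality gaps for separable problems go back to Aubin and Ekeland [1], and Dey and Xu [8] obtain vanishing gaps from smoothness.

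### 1.3 Our contribution and organization

Let $V$ be the sum of the excess volumes of $F_1,\dots,F_n$. In §2, we define a quantity $W$ that is within a logarithmic factor of $V$ (Proposition 2.1), and we bound $v$ from both sides.

In §3, we prove the main result (Theorem 3.1): for every choice of formulations, whp
$$cW-C\log n\ \le\ \log T\ \le\ C(W+\log n).$$

In §4, we treat the two extremes. With the perspective relaxation, standard branch-and-bound uses a number of nodes that is bounded in probability (Theorem 4.1). With the naïve relaxation, every tree is exponential (Corollary 4.2).

In §5, we return to the relaxations of [13]. We find the asymptotics of $\log T_{\rm var}$, including the constant (Theorem 5.1). For uniformly distributed levels, the volume-minimizing linearization points are asymptotically the best for branching among placements with comparable mesh (Corollary 5.2). We also show that the root gap can rank two formulations in the wrong order when volume ranks them correctly (Remark 5.3).

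Throughout, $m$ is fixed and the formulations are chosen before the random data are seen. Cuts in $(x,y,z)$ that are generated adaptively are outside the model.

## 2 Volume and Lagrangian bounds

### 2.1 Effective excess volume

Call $\varphi:[0,1]\to\mathbb R_+$ a *profile* if it is continuous and concave, with $\varphi(0)=\varphi(1)=0$. Each $\gamma(w,\cdot)$ is a profile. For $t>0$, let
$$q_t[\varphi]:=|\{z\in[0,1]:\varphi(z)\ge t\min(z,1-z)\}|.$$
This is nonincreasing in $t$. Because $\varphi(z)\ge(\max\varphi)\min(z,1-z)$, we have
$$t\,q_t[\varphi]\le2\max\varphi,\qquad q_t[\varphi]=1\ \text{ if }t\le\max\varphi.\tag{1}$$
Define
$$Q_i(t):=\int_{X_i}q_t[\gamma_i(w,\cdot)]\,dw,\qquad W:=\sup_{0<t\le1}\ t\sum_iQ_i(t),\qquad H:=\max_i\max\gamma_i .$$
Thus $W$ is a weak-$L^1$ version of the excess volume.

**Proposition 2.1.** *We have $W\le CV$. If $V>0$, then $W\ge cV/\log(2+nH/V)$.*

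*Proof.* Let $h_i(w):=\max_z\gamma_i(w,z)$. By concavity, $V\asymp\sum_i\int h_i$, so (1) gives $W\le CV$.

Let $N(t):=\sum_i|\{h_i\ge t\}|\le Cn$. By (1), $N(t)\le W/t$ for $t\le1$, and hence $N(t)\le\kappa W/t$ for $t\le\kappa$. For any $t_0>0$,
$$cV\le\int_0^HN(t)\,dt\le Cnt_0+\kappa W\log(1+H/t_0).$$
Take $t_0$ to be a small multiple of $V/n$. ∎

### 2.2 A good multiplier

Let $x(a)=\nabla f^*(a)$ be the maximizer in the definition of $f^*(a)$. It is $\kappa$-Lipschitz in $a$. Put
$$D(w,a):=f(w)-a^\top w+f^*(a)\ \ge\ |w-x(a)|^2/(2\kappa).$$
If $x(a)$ is interior to $X$, then $a=\nabla f(x(a))$ and $D(w,a)\le\kappa|w-x(a)|^2/2$. The *dual gap* is
$$\delta(a,z):=\max_{w\in X}\big[\gamma(w,z)-zD(w,a)\big]=\max_{x\in zX}\big[a^\top x-F(x,z)\big]-zf^*(a).$$
The two expressions show that $\delta(a,\cdot)$ is a profile bounded by $\kappa$.

For $\lambda\in\mathbb R^m$, define
$$\alpha_i:=a_i+A_i^\top\lambda,\quad x_i^*:=x_i(\alpha_i),\quad s_i:=f_i^*(\alpha_i)-b_i,\quad r_i:=|s_i|,\quad z_i^*:=\mathbf 1\{s_i>0\},$$
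and let $L:=\beta^\top\lambda-\sum_i\max(s_i,0)$ be the Lagrangian bound. Both $x_i^*$ and $s_i$ are $\kappa^2$-Lipschitz in $\lambda$.

Put $\eta:=1/(4\kappa)$ and $\mathcal B:=\{\lambda:\kappa^2|\lambda|\le\eta\}$. Call $i$ *regular* if $\operatorname{dist}(w_i,\partial X_i)\ge2\eta$ and $f_i^*(a_i)-b_i\ge2\eta$. For regular $i$ and $\lambda\in\mathcal B$, we have $s_i\ge\eta$ and $\operatorname{dist}(x_i^*,\partial X_i)\ge\eta$. Let $M:=\sum_{i\text{ regular}}A_iA_i^\top$. For a large constant $C_0$, let
$$\varepsilon:=C_0\sqrt{(\log n)/n},\qquad \mathcal G:=\{\lambda\in n^{-2}\mathbb Z^m:\kappa^2|\lambda|\le\varepsilon\}.$$
Note that $\mathcal G$ has at most $n^{2m}$ points.

**Lemma 2.2.** *Whp, $M\succeq cnI$, the function $L$ is $cn$-strongly concave on $\mathcal B$, and its maximizer $\lambda^*$ is within $C/n^2$ of a point $\lambda\in\mathcal G$ at which $|\sum_iA_ix_i^*z_i^*-\beta|\le C$.*

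*Proof.* Each activity is regular with probability at least $c$. Hoeffding's inequality, applied entrywise, gives $M\succeq cnI$ whp. On $\mathcal B$, a regular activity contributes the Hessian $A_i\nabla^2f_i(x_i^*)^{-1}A_i^\top\succeq A_iA_i^\top/\kappa$ to $-L$, and the other terms are convex. This gives strong concavity.

At $\lambda=0$, the supergradient $\beta-\sum_iA_iw_iz_i^*$ has norm at most $C\sqrt{n\log n}$ whp, again by Hoeffding's inequality. So $\kappa^2|\lambda^*|\le\varepsilon/2$. Optimality gives $\zeta\in[0,1]^n$ with $\sum_iA_ix_i^*(\lambda^*)\zeta_i=\beta$, and with $\zeta_i=z_i^*(\lambda^*)$ whenever $s_i(\lambda^*)\ne0$.

Let $\lambda$ be a nearest grid point. Then $\zeta_i\neq z_i^*(\lambda)$ implies $r_i(\lambda)\le C/n^2$. At a fixed grid point, the probability that $2m+1$ indices satisfy this inequality is at most $(C/n)^{2m+1}$. So whp there are at most $2m$ such indices at every grid point, and the claim follows. ∎

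From now on, all quantities are evaluated at this $\lambda$. Although it depends on the data, it suffices to prove each estimate at every *fixed* $\lambda\in\mathcal G$ with failure probability at most $n^{-2m-2}$. At a fixed $\lambda$, the activities are independent and have the following properties.

- (D1) $\alpha_i$ has density at most $C$, and lies within $\varepsilon$ of $\nabla f_i(X_i)$.
- (D2) $x_i^*$ has density at least $c$ on $X_i^\varepsilon:=\{w\in X_i:\operatorname{dist}(w,\partial X_i)>\varepsilon\}$.
- (D3) Given $w_i$, the variable $s_i$ has density at most $\kappa$, and at least $1/\kappa$ on $[-\eta,\eta]$.

For (D2), note that if $w\in X_i^\varepsilon$, then $x_i(\nabla f_i(w)-A_i^\top\lambda)$ is within $\varepsilon$ of $w$ and hence interior. So $\nabla f_i(w)-A_i^\top\lambda$ lies in $\nabla f_i(X_i)$, where $a_i$ has density at least $c$.

We use Chernoff's bound in the following form. If $Z$ is a sum of independent $[0,1]$-valued variables, $x\ge\mathbb EZ$ and $0<\vartheta\le1$, then $\Pr(|Z-\mathbb EZ|\ge\vartheta x)\le2e^{-\vartheta^2x/3}$.

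Write $x_i=z_i\hat w_i$ with $\hat w_i\in X_i$, and put $p_i:=|z_i-z_i^*|$. We say that $i$ is *flipped* if $p_i=1$. Define
$$\Phi(\hat w,z):=\sum_i\big[r_ip_i+z_iD_i(\hat w_i,\alpha_i)-\gamma_i(\hat w_i,z_i)\big],\qquad \psi_i:=r_ip_i-\delta_i(\alpha_i,z_i).$$

**Lemma 2.3.** *On the event of Lemma 2.2, the following hold.*

(i) *A feasible point of the relaxation has cost $L+\Phi(\hat w,z)$. Hence $v(z)\ge L+\sum_i\psi_i$.*

(ii) *Suppose that $(\hat w_i,z_i)=(x_i^*,1)$ for all regular $i$, and that $S:=\sum_i|z_i\hat w_i-z_i^*x_i^*|\le cn$. Then*
$$v(z)\le L+\Phi(\hat w,z)+C(1+S)^2/n.$$

(iii) *$L\le\mathrm{OPT}\le L+C_1/n$ for a constant $C_1$.*

*Proof.* The cost of activity $i$ equals $z_iD_i-\gamma_i-z_is_i+\lambda^\top A_ix_i$, and $-z_is_i=r_ip_i-\max(s_i,0)$. Summing gives (i).

For (ii), the residual $R:=\beta-\sum_iA_iz_i\hat w_i$ has norm at most $C(1+S)$. Add $A_j^\top M^{-1}R$ to the level of every regular activity $j$. Each level moves by at most $C(1+S)/n\le\eta$, so the new point is feasible. The value of $\Phi$ increases by at most $\frac\kappa2R^\top M^{-1}R$.

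Part (iii) follows from (i), because $\delta_i$ vanishes at binary $z_i$, and from (ii) at $(x^*,z^*)$. ∎

## 3 Analysis of general formulations

**Theorem 3.1.** *Let $K:=W+\log n$. For any formulations $F_1,\dots,F_n$, whp*
$$cW-C\log n\le\log T\le CK,\qquad \log T_{\rm var}\le CK\log(2+n/K).$$
*Moreover, the lower bound holds for the number of sets in any cover of $\{0,1\}^n$ by convex subsets of $[0,1]^n$ on which $v\ge\mathrm{OPT}-cW^2/n$.*

So the lower bound also covers multiway branching and arbitrary valid cuts in the variables $z$. Proposition 2.1 gives the following at once.

**Corollary 3.2.** *If $V>0$, then whp*
$$\frac{cV}{\log(2+nH/V)}-C\log n\ \le\ \log T\ \le\ C(V+\log n).$$
*In particular, if $H=O(V/n)$ and $V/\log n\to\infty$, then $\log T=\Theta(V)$.*

The condition $H=O(V/n)$ says that the largest gap is comparable to the average gap.

### 3.1 The upper bounds

We merge activities with small gaps into groups and branch on whole groups, from the largest scale to the smallest.

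**Scales.** Let $t$ range over the powers of two in $[t_0,t_1]$, where $t_0\in[2C_1/n,4C_1/n)$ and $t_1\in[16\kappa,32\kappa)$ are themselves powers of two. Put
$$q_i(t):=q_t[\delta_i(\alpha_i,\cdot)],\qquad\bar r_i:=\min(r_i,2t_1),\qquad Y_t:=\sum_{i:\ \bar r_i<4t}q_i(t).$$
By (D3), $\Pr(\bar r_i<4t\mid w_i)\le Ct$. For $t\le1$, (D1) and Lemma A.2(ii) (see the Appendix) give
$$\mathbb EY_t\le Ct\sum_iQ_i(t/4)+Cn\varepsilon^2\le CK.$$
For $t>1$, the same bound follows from $q_i(t)\le q_i(1)$. By Chernoff's bound, whp
$$Y_t\le CK\ \text{ for all }t,\qquad\#\{i:r_i<4t_0\}\le C\log n.\tag{2}$$

Define the *scale* $\sigma_i$ as the least $t$ with $\bar r_i<4t$ and $q_i(t)\le1/8$. It exists because $t_1$ qualifies, by (1). Call $i$ *light* if $\bar r_i\ge2\sigma_i$, and *heavy* otherwise. Lemma A.1 gives $\delta_i(\alpha_i,z_i)\le\sigma_i\max(p_i,2q_i(\sigma_i))$. Therefore
$$\psi_i\ge\sigma_i\big(p_i-2q_i(\sigma_i)\big)\ \text{ for light }i,\qquad\psi_i\ge-\sigma_i\ \text{ for heavy }i.\tag{3}$$
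For heavy $i$, the minimality of $\sigma_i$ and the monotonicity of $q_i$ give $q_i(t)>1/8$ for every $t<\sigma_i$. So there are at most $8Y_{t/2}$ heavy activities of scale $t>t_0$. By (2), there are at most $C\log n$ of scale $t_0$.

**Items.** Pack the light activities of scale $t$ greedily into groups $G$ with $\sum_Gq_i(t)\le1/4$. Every group but the last has sum greater than $1/8$, so there are at most $1+8Y_t$ groups. By (3), each group satisfies
$$\sum_{i\in G}\psi_i\ge t\Big(\sum_{i\in G}p_i-\frac12\Big).$$
An *item* is a group or a single heavy activity. There are at most $CK$ items of each scale $t$, and each contributes at least $-t$ to $\sum_i\psi_i$.

**The tree.** Process the items in order of decreasing scale. For an item $G$, branch on $\sum_Gp_i\le0$ or $\sum_Gp_i\ge1$. This is a split, because $p_i$ is $z_i$ or $1-z_i$. On the first branch the item contributes $0$. On the second it contributes at least its *penalty*, which is $t/2$ for a group of scale $t$ and $r_i$ for a heavy activity $i$.

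Stop at any node on which $v\ge\mathrm{OPT}$. This must happen once all items are processed. Indeed, either $z$ is then fixed and binary, or some group contributes at least $t_0/2\ge C_1/n$ while all other items contribute at least $0$. In the second case Lemma 2.3 applies.

**Counting.** Consider the internal nodes at one depth, and let $\sigma$ be the scale of the next item. The unprocessed items contribute at least $-CK\sigma$ in total, by a geometric sum. By Lemma 2.3, the penalties incurred at such a node therefore total at most $CK\sigma$. Distinct nodes correspond to distinct sets of processed items, so their number is at most
$$e^{CK}\prod_G\big(1+e^{-\mathrm{pen}(G)/\sigma}\big)\le\exp\Big(CK+\sum_Ge^{-\mathrm{pen}(G)/\sigma}\Big),\tag{4}$$
where $G$ ranges over the processed items.

In the last sum, the groups contribute at most $CK\sum_{t\ge\sigma}e^{-t/(2\sigma)}\le CK$. The heavy activities of scale $\sigma$ contribute at most $CK$.

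Assign each heavy $i$ with $\sigma_i>\sigma$ to the least $t\ge\sigma$ with $\bar r_i<4t$. Then $t<\sigma_i$, so $q_i(t)>1/8$, and at most $8Y_t$ activities are assigned to $t$. Also $r_i\ge2t$ unless $t=\sigma$. These activities thus contribute at most $CK(1+\sum_{t>\sigma}e^{-2t/\sigma})\le CK$.

So (4) is at most $e^{CK}$. The depth is at most $n$, and hence $\log T\le CK$.

**Variable branching.** Now make each light activity an item of its own, with penalty $r_i\ge2\sigma_i$. By (3), the unprocessed light activities of scale $t$ still contribute at least $-2tY_t$. So at most $CK$ light activities are flipped at an internal node. The heavy ones are counted as before. Each depth therefore has at most $e^{CK}\sum_{j\le CK}\binom nj$ internal nodes, which gives the bound on $T_{\rm var}$. ∎

### 3.2 The lower bound

We flip nearly tied activities at random. A convex set that captures a large share of the resulting binary vectors contains a fractional point at which the relaxation is too cheap.

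We may assume that $W\ge C_2\log n$ for a large constant $C_2$. Choose $t\le1$ with $t\sum_iQ_i(t)\ge W/2$, and put $t':=t/4$. Then $t'\ge cW/n$. Let $\theta<\eta$ be a small constant, chosen before $C_2$.

If $r_i>\theta t'$, put $\pi_i:=0$. Otherwise, let $2\pi_i$ be the largest $p\in[0,1/2]$ such that $\gamma_i(x_i^*,z_i)\ge t'p$ when $|z_i-z_i^*|=p$. By concavity,
$$\gamma_i(x_i^*,z_i)\ge t'p_i\quad\text{whenever }p_i\le2\pi_i.\tag{5}$$

Let $\Pi:=\sum_i\pi_i$. The two values that $2\pi_i$ can take, for $z_i^*=0$ and $z_i^*=1$, add up to $q_{t'}[\gamma_i(x_i^*,\cdot)]$. So (D2), (D3) and Lemma A.2(i) give
$$\mathbb E\Pi\ge c\theta t'\sum_i\int_{X_i^\varepsilon}q_{t'}[\gamma_i(w,\cdot)]\,dw\ge c\theta(cW-Cn\varepsilon^2)\ge c\theta W.$$
Also $\mathbb E\Pi\le\kappa\theta t'n/2$. For large $C_2$, Chernoff's bound gives, whp,
$$\max(1,c\theta W)\le\Pi\le\kappa\theta t'n.\tag{6}$$

Fix an instance satisfying (6), and suppose that $N\le e^{\Pi/100}$ convex sets cover $\{0,1\}^n$. Form a random binary vector from $z^*$ by flipping each coordinate $i$ independently with probability $\pi_i$. Some set $P$ of the cover contains this vector with probability at least $1/N$. Let $\bar z\in P$ be the conditional mean given this event, and let $\bar p_i:=|\bar z_i-z_i^*|$.

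The conditional law has relative entropy at most $\log N$ with respect to the original product law. Relative entropy with respect to a product law is at least the sum of the relative entropies of the marginals, and each of these dominates the squared Hellinger distance. Hence
$$\sum_i\big(\sqrt{\bar p_i}-\sqrt{\pi_i}\big)^2\le\log N\le\Pi/100.$$
By the triangle inequality, $\sum_i\bar p_i\le2\Pi$. If $\bar p_i\notin[\pi_i/2,2\pi_i]$, then the $i$th term above is at least $\pi_i/12$. The remaining indices therefore carry at least $0.88\,\Pi$ of the weights $\pi_i$, and (5) yields
$$\sum_i\gamma_i(x_i^*,\bar z_i)\ge0.44\,t'\Pi.$$

We have $\bar p_i=0$ whenever $r_i>\theta t'$, and in particular for every regular $i$. Apply Lemma 2.3(ii) with $\hat w=x^*$, for which $S\le2\kappa\Pi$. Using (6), and taking $\theta$ small,
$$v(\bar z)\le L+2\theta t'\Pi-0.44\,t'\Pi+C\Pi^2/n\le L-t'\Pi/4\le\mathrm{OPT}-cW^2/n.$$
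After halving the last constant, $P$ violates the requirement on $v$. So every admissible cover has $\log N>\Pi/100\ge cW$. The leaves of a tree form such a cover. This completes the proof of Theorem 3.1. ∎

## 4 The perspective and naïve relaxations

For the perspective relaxation, the polynomial factor in Theorem 3.1 is unnecessary, and no special branching rule is needed.

**Theorem 4.1.** *Use the perspective relaxation for every activity. Run branch-and-bound with best-bound node selection, branching on any variable that is fractional in an optimal solution of the node relaxation. Then the number $N$ of leaves satisfies $\mathbb E\log N\le C$.*

*Proof.* The event of Lemma 2.2 fails with probability at most $C/n$, and $N\le2^n$ always. So we may work on this event.

Best-bound selection branches only at nodes whose bound is at most $\mathrm{OPT}$. Let $(\hat w,z)$ be optimal at such a node. Since $\gamma_i=0$, Lemma 2.3 gives
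$$\Phi=\sum_i\big[r_ip_i+z_iD_i(\hat w_i,\alpha_i)\big]\le C_1/n.$$
So $z_j\ge1/2$ for regular $j$, and $\sum_{j\text{ regular}}|\hat w_j-x_j^*|^2\le C/n$. In particular, the regular levels are interior.

Suppose that $0<z_i<1$, and let $h>0$ be small. If $z_i^*=1$, add $h(x_i^*,1)$ to $(x_i,z_i)$. If $z_i^*=0$, subtract $h(\hat w_i,1)$. In both cases $z_iD_i$ does not increase, by convexity and $D_i(x_i^*,\alpha_i)=0$. So $\Phi$ falls by at least $hr_i$.

This creates a residual of norm at most $Ch$. Remove it as in Lemma 2.3(ii), by changing $x_j$ for the regular $j\ne i$. The vector of changes has norm at most $Ch/\sqrt n$. The gradient of $\Phi$ in these variables has components $\nabla f_j(\hat w_j)-\nabla f_j(x_j^*)$, so its norm is at most $C/\sqrt n$. The repair therefore costs at most $Ch/n+O(h^2)$, and optimality forces $r_i\le C/n$.

Thus $N\le2^{|J|}$, where $J:=\{i:r_i\le C/n\}$. Let $\lambda^{(i)}$ be the least-norm maximizer of $L+\max(s_i,0)$ over $\mathcal B$. It is independent of $(w_i,b_i)$. By strong concavity,
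$$cn|\lambda^{(i)}-\lambda^*|^2\le L(\lambda^*)-L(\lambda^{(i)})\le\kappa^2|\lambda^{(i)}-\lambda^*|.$$
So $i\in J$ implies $r_i(\lambda^{(i)})\le C/n$. By independence, this has probability at most $C/n$. Summing over $i$ completes the proof. ∎

For the rest of the paper, $d=1$ and all activities have the same $X=[\ell,u]$ and $f$, for which the naïve relaxation is defined. Its gap $\gamma_0(w,z):=zf(w)-f(zw)$ satisfies
$$\gamma_0(w,\tfrac12)=\frac12\int_0^w\min(x,w-x)\,df'(x)\ge c(w-\ell)^2.\tag{7}$$
By (1), this gives $W\ge cn$. Theorem 3.1 then yields the following.

**Corollary 4.2.** *With the naïve relaxation, whp every tree has at least $e^{cn}$ leaves. This remains true if the tree only has to certify the lower bound $\mathrm{OPT}-cn$.*

## 5 Piecewise-linear under-estimators

Let $g$ be the maximum of the tangents to $f$ at $\ell=\xi_0<\dots<\xi_k=u$. The *mesh* of $\xi$ is $\max_j(\xi_j-\xi_{j-1})$. The relaxation $y\ge zg(x/z)$ of [13] has excess volume
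$$V(\xi):=\frac13\int_\ell^u(f-g).$$
It is not exact at $z=1$, so we keep the naïve constraint and use
$$F_\xi(x,z):=\max\{zg(x/z),\,f(x)\},\qquad\gamma(w,z)=\min\{z(f-g)(w),\,\gamma_0(w,z)\}.$$
This is the naïve model strengthened by $k+1$ perspective cuts.

To obtain exact constants, suppose that the $w_i$ have a common continuous density $\omega$, and that $b_i$ is independent of $w_i$ and uniform on a fixed interval of length $1/\rho$. Constants may now also depend on these data and on the constant in the mesh bound.

**Theorem 5.1.** *Use $F_\xi$ for every activity.*

(i) *For any $\xi$, whp $\log T\ge cn/k^2-C\log n$. If the mesh is $O(1/k)$, then also $\log T\le C(n/k^2+\log n)$.*

(ii) *If the mesh is $O(1/k)$, $k\to\infty$ and $n/k^2\to\infty$, then with probability tending to one,*
$$\log T_{\rm var}=(4+o(1))\,\rho\,n\log k\int_\ell^u(f-g)\,\omega .$$

(iii) *If the mesh is $O(1/k)$ and $k=\Omega(\sqrt n)$, then whp $T_{\rm var}\le n^C$.*

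For mesh $O(1/k)$, it follows that $T_{\rm var}$ is polynomial in $n$ exactly when $k=\Omega(\sqrt n)$.

*Proof.* A constant fraction of the upper half of $[\ell,u]$ is at distance at least $c/k$ from every $\xi_j$. There, $\gamma(w,1/2)\ge c/k^2$ by (7) and strong convexity. So $W\ge cn/k^2$ by (1). If the mesh is $O(1/k)$, then $f-g\le C/k^2$, and $W\le Cn/k^2$. Part (i) follows from Theorem 3.1.

For (ii) and (iii), let $e:=g^*-f^*$, with both conjugates taken over $[\ell,u]$. Then $0\le e\le\bar e:=C/k^2$, and $e$ vanishes outside $[f'(\ell),f'(u)]$.

On an interval $[\xi_{j-1},\xi_j]$ of length $h$, the breakpoint $\tau$ of $g$ is within $o(h)$ of the midpoint. Taylor expansion gives, uniformly,
$$e(f'(w))=\tfrac12f''(\tau)\big(h^2/4-(w-\tau)^2\big)+o(h^2).$$
The integral of this over the interval is $(1+o(1))f''(\tau)h^3/12$, while the integral of $f-g$ is $(1+o(1))f''(\tau)h^3/24$. The density of $\alpha_i$ tends in $L^1$ to that of $a_i$, uniformly in $i$ and $\lambda\in\mathcal G$. Hence
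$$\rho\sum_i\mathbb E\,e(\alpha_i)=(1+o(1))\mu,\qquad\text{where }\ \mu:=2\rho n\int_\ell^u(f-g)\omega\ \asymp\ n/k^2.\tag{8}$$
Given $w_i$, the density of $s_i$ is at most $\rho$, and equals $\rho$ on $[-\eta,\eta]$. Fix a small $\vartheta>0$. Below, $C$ does not depend on $\vartheta$.

*Upper bound.* Since $F_\xi\ge zg(x/z)$, we have $\psi_i\ge r_ip_i-z_ie(\alpha_i)$. So $\psi_i\ge-e(\alpha_i)$ always, and $\psi_i\ge0$ if $s_i\le-\bar e$. Put
$$Z(t):=\sum_{i:\ -\bar e\le s_i\le t}e(\alpha_i),\qquad t_*:=B\big(k^{-2}+(\log n)/n\big),$$
with $B$ large in terms of $\vartheta$. For $t\ge t_*$, (8) gives $\mathbb EZ(t)\le(1+C\vartheta)\mu t$, and $\mu t/\bar e\ge cB\log n$. The $s_i$ are bounded, so Chernoff's bound at $O(\log n)$ points $(1+\vartheta)^jt_*$ shows that whp
$$Z(t)\le(1+C\vartheta)\mu t\quad\text{for all }t\ge t_*.$$
Also, whp at most $Cnt_*$ activities have $r_i<t_*$.

Branch on the variables in order of decreasing $r_i$. Consider an internal node whose last fixed variable has $r_i=t\ge t_*$, and at which $j$ variables are flipped. Lemma 2.3 gives $jt-Z(t)<C_1/n\le t$. So $j\le j_*:=(1+C\vartheta)\mu+1$. Enumerating the variables with $r_i<t_*$ completely, we obtain
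$$T_{\rm var}\le2n\cdot2^{Cnt_*}\sum_{j\le j_*}\binom nj.$$
If $\mu=O(1)$, this is polynomial, which proves (iii). In case (ii), we have $\log(n/\mu)=2\log k+O(1)$ and $\mu+\log n=o(\mu\log k)$. Therefore $\log T_{\rm var}\le(2+C\vartheta)\mu\log k$ for large $n$.

*Lower bound.* Fix $t\le\min(\vartheta,\eta/2)$, small in terms of $\vartheta$, and let
$$I:=\{i:0<s_i\le t,\ x_i^*\ge\ell+\vartheta\}.$$
This set contains no regular activity. By (8) and Chernoff's bound, whp
$$|I|\le2\rho nt,\qquad\sum_{i\in I}e(\alpha_i)\ge(1-C\vartheta)\mu t.$$

For $i\in I$, choose a maximizer $\tau_i$ of $\alpha_iw-g(w)$ in an interval $[\xi_{j-1},\xi_j]$ that contains $x_i^*$. Then
$$|\tau_i-x_i^*|\le C/k,\qquad(f-g)(\tau_i)-D(\tau_i,\alpha_i)=e(\alpha_i).$$
Let $p:=B'/k^2$, with $B'$ large in terms of $\vartheta$ only. By (7) and concavity,
$$\gamma_0(\tau_i,1-p)\ge2p\,\gamma_0(\tau_i,\tfrac12)\ge(f-g)(\tau_i).$$
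So the choice $(\hat w_i,z_i)=(\tau_i,1-p)$ contributes to $\Phi$ exactly
$$r_ip-(1-p)e(\alpha_i)\le-e(\alpha_i)+\vartheta/k^2,$$
provided that $t$ is small and $k$ is large. It contributes at most $C/k$ to the sum $S$ of Lemma 2.3(ii).

Let $n_0:=\lfloor\vartheta nt\rfloor$. Consider a node at which no variable outside $I$ is flipped, at most $n_0$ variables of $I$ are fixed, and at most $j\le\mu$ of these are flipped. Make the above choice for the free variables of $I$, and use $(x_i^*,z_i^*)$ for all other unflipped activities. By Lemma 2.3(ii), the bound at this node is at most
$$\begin{aligned}&L+jt-(1-C\vartheta)\mu t+n_0\bar e+\frac{\vartheta|I|}{k^2}+\frac Cn\Big(1+j+\frac{|I|}k\Big)^2\\&\qquad\le L+jt-(1-C\vartheta)\mu t+o(\mu).\end{aligned}\tag{9}$$
For $j=\lfloor(1-C'\vartheta)\mu\rfloor$ with $C'$ large, this is less than $L\le\mathrm{OPT}$. So no such node is a leaf.

Take a smallest tree, which never branches on a variable that is already fixed. Given a binary word of length $n_0$ with exactly $j$ ones, descend from the root as follows. Follow $z^*$ at variables outside $I$, and flip the $l$th variable of $I$ encountered exactly when the $l$th letter is one. By (9), the whole word is read before a leaf is reached. Distinct words lead to disjoint subtrees. Hence
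$$\log T_{\rm var}\ge\log\binom{n_0}{j}\ge j\log\frac{n_0}j\ge(2-C\vartheta)\mu\log k$$
for large $n$. Letting $\vartheta\to0$ proves (ii). ∎

**Corollary 5.2.** *In Theorem 5.1(ii), if the preferred levels are uniformly distributed, then*
$$\log T_{\rm var}=(12+o(1))\,\frac{\rho}{u-\ell}\;n\,V(\xi)\log k .$$
*Among placements of mesh $O(1/k)$, the volume-minimizing points therefore minimize $\log T_{\rm var}$ up to a factor $1+o(1)$.*

*Proof.* Substitute $\omega=1/(u-\ell)$. It remains to check that a volume-minimizing $\xi$ has mesh $O(1/k)$. Some two adjacent intervals have total length $O(1/k)$, and deleting their common point adds volume $O(k^{-3})$. Inserting the midpoint of an interval of length $h$ removes volume at least $ch^3$. So minimality forces $h=O(1/k)$. ∎

For $f(x)=x^2$, the minimizers are equally spaced and $V(\xi)=(u-\ell)^3/(36k^2)$ by [13]. In that case
$$\log T_{\rm var}\sim\frac{\rho(u-\ell)^2}{3}\cdot\frac{n\log k}{k^2}.$$

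**Remark 5.3.** The root gap $\mathrm{OPT}-\min_zv(z)$ cannot replace volume in these results. Compare the following two formulations.

- Take $F_\xi$ with $k=\lceil\sqrt n\rceil$ and equally spaced points. Then $V=O(1)$ and $T_{\rm var}\le n^C$. By (9) at the root, the root gap is at least a positive constant.
- Take $F=(1-\theta)zf(x/z)+\theta f(x)$ with $\theta=n^{-2/3}$. Then $\gamma=\theta\gamma_0\le C\theta\min(z,1-z)$. So $\psi_i\ge-C\theta$, and $\psi_i\ge0$ unless $r_i\le C\theta$. The root gap is therefore $O(n\theta^2)=O(n^{-1/3})$ whp. But $V\asymp nH\asymp n^{1/3}$, so $T=\exp(\Theta(n^{1/3}))$.

The second formulation has the much smaller root gap and the much larger tree.

## Appendix

**Lemma A.1.** *If $\varphi$ is a profile and $q:=q_t[\varphi]<1/2$, then $\varphi(p)\le t\max(p,2q)$ for all $p\in[0,1]$. The same holds for $\varphi(1-p)$.*

*Proof.* The ratio $\varphi(p)/p$ is nonincreasing. If $\varphi(p)\ge tp$ for some $p\in(q,1/2]$, then $q_t[\varphi]\ge p$, a contradiction. So $\varphi(p)<tp$ for all $p>q$.

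The ratio $\varphi(p)/(1-p)$ is nondecreasing. For $p\le q<p'\le1/2$, we thus have $\varphi(p)\le2\varphi(p')<2tp'$. Let $p'\downarrow q$. The last claim follows by symmetry. ∎

**Lemma A.2.** *Fix an activity and a formulation, and let $Q(t):=\int_Xq_t[\gamma(w,\cdot)]\,dw$. For $0<t\le1$ and $0<\varepsilon\le c$:*

(i) $\displaystyle\int_{X^\varepsilon}q_{t/4}[\gamma(w,\cdot)]\,dw\ge cQ(t)-C\varepsilon^2/t$;

(ii) $\displaystyle\int_{\operatorname{dist}(a,\nabla f(X))\le\varepsilon}q_t[\delta(a,\cdot)]\,da\le CQ(t/4)+C\varepsilon^2/t$.

*Proof.* Fix $z\in(0,1)$, and put
$$\Delta(w):=\gamma(w,z)/z\in[0,\kappa],\qquad s:=t\min(z,1-z)/z\ge t(1-z).$$
The values of $z$ with $s<32\kappa^5\varepsilon^2$ have measure at most $C\varepsilon^2/t$, and they account for the error terms. For every other $z$, we compare level sets and then integrate over $z$.

The function $f-\Delta$ is convex, and $\Delta\ge0$. So for $w,w'\in X$,
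$$\Delta\big(\tfrac{w+w'}2\big)\ge\tfrac12\Delta(w)-\tfrac\kappa8|w-w'|^2.$$
Take $w'=w+2\theta(y-w)$, where $y\in X$ and $0\le\theta\le1/2$. This gives
$$\Delta(w+\theta(y-w))\ge\Delta(w)/4\quad\text{whenever }\Delta(w)\ge8\kappa^3\theta^2.\tag{10}$$
Let $E:=\{w\in X:\Delta(w)\ge s/4\}$.

For (i), let $y$ be the center of a ball of radius $1/\kappa$ in $X$, and let $\theta=2\kappa\varepsilon$. By (10), the map $w\mapsto w+\theta(y-w)$ sends $\{\Delta\ge s\}$ into $E\cap X^\varepsilon$. It multiplies volumes by at least $2^{-d}$, which proves (i).

For (ii), suppose that $a$ is within $\varepsilon$ of $\nabla f(X)$ and that $\delta(a,z)\ge zs$. Then some $w\in X$ has
$$\Delta(w)\ge s+D(w,a)\ge s+|w-x(a)|^2/(2\kappa).$$
Put $\theta:=\sqrt{\Delta(w)/(8\kappa^3)}\le1/2$. Then $\varepsilon\le C\theta$ and $|w-x(a)|\le C\theta$. Since $|a-\nabla f(x(a))|\le C\varepsilon$, we get $|a-\nabla f(w)|\le C\theta$.

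By (10), $E$ contains $w+\theta(X-w)$. The image of this set under $\nabla f$ has measure at least $c\theta^d$ and lies within $C\theta$ of $a$. So $a$ is the center of a ball in which $\nabla f(E)$ has relative measure at least $c$. By the Hardy–Littlewood maximal inequality [3], the set of all such centers has measure at most $C|\nabla f(E)|\le C|E|$. This proves (ii). ∎
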